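\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\vp}{\varphi}
\newcommand{\wvp}{\widetilde\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\Mx}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Uniqueness for measure data problems]{Uniqueness for measure data problems with generalized Orlicz growth and the sharp double phase range}
\author{Claude}
\date{Autonomous unpublished manuscript}

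\begin{document}

\begin{abstract}
We study uniqueness of very weak solutions to elliptic problems with generalized Orlicz growth and arbitrary bounded signed measure data. For the double phase operator with a $C^{0,\alpha}$ coefficient and $q/p\le 1+\alpha/n$, renormalized and approximable solutions are unique for all coefficients and all measures if and only if $(q-1)/(p-1)\le 1+\alpha/(n-1)$. The case of equality is included. Beyond it, a Dirac mass can generate a continuum of solutions. Below the threshold the result follows from a general theorem, which also covers variable exponent and Zygmund growth.
\end{abstract}
\maketitle

\section{Introduction}

We ask when the problem
\begin{equation}\label{main}
\begin{cases}-\dv\A(x,\nabla u)=\mu&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega\end{cases}
\end{equation}
has exactly one very weak solution for \emph{every} bounded signed measure $\mu$. Here $\Omega\subset\rn$, $n\ge2$, is a bounded Lipschitz domain, and the growth of $\A$ is governed by a generalized Orlicz function $\vp$. The guiding example is the double phase field
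\begin{equation}\label{dp}
\A(x,\xi)=|\xi|^{p-2}\xi+a(x)|\xi|^{q-2}\xi,\qquad \vp(x,t)=t^p+a(x)t^q,\qquad 0\le a\in C^{0,\alpha}(\overline\Omega).
\end{equation}

Chlebicka \cite[Theorem~2]{Ch} proved that approximable and renormalized solutions to \eqref{main} exist, and that they are unique if $\mu$ does not charge sets of zero capacity. This extended the power growth theory of \cite{BGO,DMOP}. For \eqref{dp} her hypotheses hold when $q/p\le1+\alpha/n$.

For concentrated measures, uniqueness was settled only recently, even for the $p$-Laplacian. De Filippis, Kuusi, and Mingione \cite{DKM} treat strongly monotone fields of $p$-growth, $p>2$, which approach a homogeneous field at a Dini rate. They also show that limits of approximations are renormalized solutions. Hara \cite{Ha} treats the $p$-Laplacian on arbitrary bounded open sets. Both papers concern a fixed power. For double phase problems, the strict form of condition \eqref{range} below is the hypothesis of the regularity theory with measure data. It is due to Song and Youn; see Baroni \cite{Ba} and the references there. We show that \eqref{range}, with equality allowed, is the exact condition for uniqueness.

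\subsection*{Measure-data problems}

\subsubsection*{\underline{Assumptions}}
The setting of \cite{Ch} is in force throughout. The function $\vp:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$, convex in $t$, and vanishes at $t=0$. For some $1<p\le q<\infty$, the quotient $\vp(x,t)/t^p$ is almost increasing and $\vp(x,t)/t^q$ is almost decreasing, uniformly in $x$. Moreover,
\begin{itemize}
\item[(A0)] $\vp(x,1)\approx1$;
\item[(A1)] $\vp^{-1}(x,t)\approx\vp^{-1}(y,t)$ for all balls $B$, all $x,y\in B\cap\Omega$, and $1\le t\le1/|B|$.
\end{itemize}
Condition (A2) of \cite{Ch} is then automatic, since $\Omega$ is bounded. The field $\A$ satisfies $(\A1)$--$(\A4)$ of \cite{Ch}. That is, it is a strictly monotone Carath\'eodory field with $\A(x,0)=0$ and
\[
\A(x,\xi)\cdot\xi\ge c\,\vp(x,|\xi|),\qquad |\A(x,\xi)|\le C\big(1+\gamma_0(x)+g(x,|\xi|)\big),\qquad g(x,t):=\frac{\vp(x,t)}t,
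\]
where $0\le\gamma_0\in L^{\wvp}(\Omega)$ and $\wvp$ is the Young conjugate.

We use three further conditions.
\begin{itemize}
\item[(A1$^*$)] If $x,y\in\Omega$ lie in a ball of radius $r\le1$, $t\ge1$, and $g(x,t)\le r^{1-n}$, then $g(y,t)\le Cg(x,t)$.
\item[$(\A5)$] For every $\ve>0$ there is $\delta>0$ such that, for a.e. $x$, all $\lambda\ge1$, and $|\xi|,|\xi'|\le\lambda$,
\begin{align*}
|\xi-\xi'|\le\delta\lambda&\ \Longrightarrow\ |\A(x,\xi)-\A(x,\xi')|\le\ve g(x,\lambda),\\
|\xi-\xi'|\ge\ve\lambda&\ \Longrightarrow\ (\A(x,\xi)-\A(x,\xi'))\cdot(\xi-\xi')\ge\delta\vp(x,\lambda).
\end{align*}
\item[$(\A6)$] If $x_0\in\Omega$, $r_j\to0$, $\lambda_j\to\infty$, and $r_j^{n-1}g(x_0,\lambda_j)$ is bounded, then there are $s>1$ and a subsequence along which, for all $t,R>0$,
\[
\operatorname*{ess\,sup}_{x\in B_{r_j}(x_0)}\ \sup_{|\xi|\le R\lambda_j}|\A(x,t\xi)-t^{s-1}\A(x,\xi)|=o\big(g(x_0,\lambda_j)\big).
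\]
\end{itemize}
Condition (A1$^*$) is the analogue of (A1) at the scale of a fundamental solution; compare the conditions in \cite{BHHK}. Condition $(\A6)$ is asymptotic homogeneity. It requires no rate, and $s$ may depend on the point and on the sequence.

\subsubsection*{\underline{Very weak solutions}}
Let $T_kt=\max\{-k,\min\{t,k\}\}$. The class $\mathcal T^{1,\vp}_0(\Omega)$ consists of the a.e. finite functions with $T_ku\in W^{1,\vp}_0(\Omega)$ for all $k>0$. Gradients are defined through truncations. We write $\mu=\mu_\vp+\mu_s$, where $\mu_\vp$ is \emph{diffuse}, i.e. vanishes on sets of zero $\vp$-capacity, and $\mu_s=\mu_s^+-\mu_s^-$ is concentrated on such a set. Quasicontinuous representatives are used in integrals against diffuse measures.

\begin{definition}
Let $\mu\in\Mb(\Omega)$, $u\in\mathcal T_0^{1,\vp}(\Omega)$, and $P=\A(x,\nabla u)$.
\begin{itemize}
\item[(a)] $u$ is an \emph{approximable solution} if it is an a.e. limit of weak solutions with smooth bounded data $\mu_j\overset*\rightharpoonup\mu$ satisfying $\limsup_j|\mu_j|(\overline B)\le|\mu|(\overline B)$ for $B\subset\Omega$.
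\item[(b)] $u$ is a \emph{renormalized solution} if $P\in L^1_{\rm loc}(\Omega)$ and
\begin{equation}\label{ren}
\int P\cdot\nabla(h(u)\phi)\,dx=\int h(u)\phi\,d\mu_\vp+h(+\infty)\int\phi\,d\mu_s^+-h(-\infty)\int\phi\,d\mu_s^-
\end{equation}
for all $\phi\in C_c^\infty(\Omega)$ and all Lipschitz $h$ with compactly supported $h'$.
\item[(c)] $u$ is a \emph{finite flux solution} if $P\in L^1(\Omega)$, $-\dv P=\mu$ in distributions, and for some $L$
\begin{equation}\label{ff}
\int_{\{k<u<l\}}\vp(x,|\nabla u|)\,dx\le L(l-k)\qquad\text{for all real }k<l.
\end{equation}
\end{itemize}
\end{definition}

Notions (a) and (b) are those of \cite{Ch}. We call \eqref{main} \emph{well posed} if the following hold.
\begin{itemize}
\item For each $\mu\in\Mb(\Omega)$ the three notions coincide and there is exactly one solution $u_\mu$.
\item If $\mu\le\mu'$, then $u_\mu\le u_{\mu'}$.
\item If $\mu_j\overset*\rightharpoonup\mu$ in $\Mb(\Omega)=C_0(\Omega)^*$, then $u_{\mu_j}\to u_\mu$ and $\nabla u_{\mu_j}\to\nabla u_\mu$ in measure, and $\A(x,\nabla u_{\mu_j})\to\A(x,\nabla u_\mu)$ in $L^1(\Omega)$.
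\end{itemize}

\subsubsection*{\underline{Main results}}

\begin{theorem}[Sharp double phase range]\label{T1}
Let $0<\alpha\le1$ and $1<p<q\le p(1+\alpha/n)$, and let $\A$ be given by \eqref{dp}.
\begin{itemize}
\item[(i)] Problem \eqref{main} is well posed for every $\Omega$ and every $a$ if
\begin{equation}\label{range}
\frac{q-1}{p-1}\le1+\frac{\alpha}{n-1}.
\end{equation}
\item[(ii)] If \eqref{range} fails, then for $\Omega=B_1(0)$, $a(x)=(|x_n|-|x'|)_+^\alpha$, and $\mu=\delta_0$ there is a continuum of nonnegative solutions. Each is approximable, renormalized, and of finite flux.
\end{itemize}
\end{theorem}

Case (ii) occurs for every $1<p<n$. Thus uniqueness for general measures is false under the hypotheses of \cite{Ch} alone, even though smooth functions are dense in the energy space.

\begin{theorem}[General growth]\label{T2}
Assume (A1$^*$).
\begin{itemize}
\item[(i)] Renormalized solutions and finite flux solutions are the same. Approximable solutions exist and belong to this class.
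\item[(ii)] If also $(\A5)$ and $(\A6)$ hold, then \eqref{main} is well posed.
\end{itemize}
\end{theorem}

\begin{corollary}[Special cases]\label{cor}
Let $\A(x,\xi)=b(x)\,\partial_t\vp(x,|\xi|)\,\xi/|\xi|$ with measurable $b\approx1$. Problem \eqref{main} is well posed in each of the following cases.
\begin{itemize}
\item[(a)] $\vp(x,t)=t^{p(x)}$, where $p$ is log-H\"older continuous and $1<\inf p\le\sup p<\infty$.
\item[(b)] $\vp=\vp(t)\in C^2(0,\infty)$, the index $i(t)=t\vp''(t)/\vp'(t)$ lies between two positive constants, and $i(\theta t)-i(t)\to0$ as $t\to\infty$ for each $\theta>0$. This includes Zygmund growth $t^p\log^\beta t$ at infinity.
\end{itemize}
\end{corollary}

\begin{remark}
We do not claim uniqueness for all doubling Orlicz functions. For example, $t^5(5+\sin\log t)$ violates $(\A6)$, and only Theorem~\ref{T2}(i) applies to it.
\end{remark}

The proofs rescale two solutions at typical points of $\mu_s$. Suitable radii come from a weighted form of Gustin's boxing argument \cite{Gu}. Under $(\A6)$ the limit problem is homogeneous, and we study the ratio of its two solutions. The use of this ratio, together with differentiation with respect to $\mu_s$, is the central device of both \cite{DKM} and \cite{Ha}. When equality holds in \eqref{range}, both phases can survive the rescaling at an atom, and this device is lost. We replace it by an extremal choice of the blow-up limit and a Poincar\'e inequality with weight $|\nabla U|^p$.

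After the preliminaries, Section~\ref{s:flux} contains the flux estimates. Renormalized and approximable solutions are treated in Sections~\ref{s:ren} and~\ref{s:app}. Uniqueness is proved in Sections~\ref{s:uni} and~\ref{s:end}, and the counterexample is in Section~\ref{s:non}. Section~\ref{s:main} assembles the main proofs.

\section{Preliminaries}

\subsection{Notation}
Functions on $\Omega$, including integrands, are extended by zero. We write $tB$ for a concentric dilate of a ball $B$, $(f)_B$ for a mean value, and $\Mx$ for the uncentered maximal operator. We often omit $dx$.

\subsection{Generalized Orlicz functions}
The function $g(x,\cdot)$ is continuous and nondecreasing, and $\wvp(x,g(x,t))\approx\vp(x,t)$. For $\theta\ge1$ and $t>0$,
\begin{equation}\label{g}
c\,\theta^{p-1}g(x,t)\le g(x,\theta t)\le C\theta^{q-1}g(x,t),\qquad g(x,\Lambda)\le g(x,t)+\vp(x,\Lambda)/t .
\end{equation}
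By \eqref{g} and (A0), condition (A1$^*$) implies that for every $L\ge1$ and every ball $B_r$
\begin{equation}\label{A1}
x,y\in B_r\cap\Omega,\quad t\ge1/L,\quad g(x,t)\le Lr^{1-n}\quad\Longrightarrow\quad g(y,t)\approx_Lg(x,t).
\end{equation}
The operator $\Mx$ is bounded on $L^{\wvp}(\Omega)$; see \cite[Chapter~4]{HH}.

\subsection{Measures}
By \cite[Theorem~1]{Ch}, a bounded measure is diffuse if and only if it equals $f_0-\dv G_0$ with $f_0\in L^1(\Omega)$ and $G_0\in L^{\wvp}(\Omega)^n$. Hence, if $X\in L^{\wvp}(\Omega)^n$ and $m=-\dv X\in\Mb(\Omega)$, then $m$ is diffuse and
\begin{equation}\label{chain}
\int X\cdot\nabla z=\int z\,dm\qquad\text{for }z\in W_0^{1,\vp}(\Omega)\cap L^\infty(\Omega).
\end{equation}
Indeed, $z$ is a limit, in norm and quasi everywhere, of uniformly bounded test functions.

Let $\sigma\ge0$ and $m=f\sigma+m^\perp$ be Radon measures with $m^\perp\perp\sigma$. Besicovitch's differentiation theorem gives $|m-f(x_0)\sigma|(B_r(x_0))=o(\sigma(B_r(x_0)))$ for $\sigma$-a.e. $x_0$. We call such points \emph{typical}. At a typical point, the layer cake formula yields
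\begin{equation}\label{diff}
\int\eta\,dm=(f(x_0)+o(1))\int\eta\,d\sigma
\end{equation}
for radially nonincreasing $\eta\ge0$ centered at $x_0$ whose supports shrink to $x_0$.

\section{Flux estimates}\label{s:flux}

Condition (A1$^*$) is assumed in Sections~\ref{s:flux}--\ref{s:end}. The present section does not use the equation.

\begin{lemma}\label{L1}
Let $B=B_r$ and let $M,\Lambda\ge0$ be measurable on $3B$. Assume that $T_kM\in W^{1,1}(3B)$ for all $k$, that $|\nabla M|\le\Lambda$, and that $\Lambda=0$ outside $\Omega$. Suppose $K>0$ and
\[
d:=\frac{|3B\cap\{M>K\}|}{|B|}\le\frac12,\qquad e:=\frac1K\int_{3B\cap\{M\le4K\}}\vp(x,\Lambda)\le L.
\]
Then $E=B\cap\Omega\cap\{2K<M\le4K\}$ satisfies $\int_Eg(x,\Lambda)\le C_L(d^{1/n}re+|E|)$.
\end{lemma}

\begin{proof}
We may assume $d>0$. Put $R=(2d)^{1/n}r$ and $t=K/R$. By \eqref{g} it suffices to estimate $\int_Eg(x,t)$, which is trivial if $t\le1$. Let $t>1$ and $z=T_K((M-K)_+)$. For a.e. $x\in E$,
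\[
K/2\le z(x)-(z)_{B_R(x)}\le\int_0^R(|\nabla z|)_{B_\vr(x)}\,d\vr .
\]
So there is $\vr\le R$ with $(|\nabla z|)_{B_\vr(x)}\ge2c_0t(R/\vr)^{1/p}$, where $c_0=1/(4p')$. Let $m=\inf_{B_\vr(x)\cap\Omega}g(\cdot,t)$. On this ball $\vp(y,|\nabla z|)\ge c\,tm(|\nabla z|/t-c_0)_+^p$. Jensen's inequality gives
\[
\vr^{n-1}m\le\frac CK\int_{B_\vr(x)}\vp(y,|\nabla z|)\le CL .
\]
By \eqref{A1}, $g(\cdot,t)\le Cm$ on $B_{5\vr}(x)\cap\Omega$. Vitali's covering lemma now yields $\int_Eg(x,t)\le C\sum_i\vr_i^nm_i\le CRe$.
\end{proof}

\begin{lemma}\label{L2}
Let $B=B_r$, $\bar x\in B\cap\Omega$, and $r^{n-1}/L\le\Theta\le L$. Let $u$ be a.e. finite, with truncations in $W^{1,1}(3B)$ and $\nabla u=0$ outside $\Omega$. Suppose
\[
\int_{3B\cap\{k<u<l\}}\vp(x,|\nabla u|)\le L\Theta(l-k)\qquad\text{for all }k<l.
\]
Let $c_B$ be a median of $u$ on $3B$, and let $g(\bar x,\lambda)=\Theta r^{1-n}$. There is $\beta_0>0$ such that, for $T\ge1$ and measurable $E\subset B$,
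\begin{gather}
\int_{3B}|\nabla T_{Tr\lambda}(u-c_B)|^p\le CT\lambda^pr^n,\qquad |3B\cap\{|u-c_B|>Tr\lambda\}|\le CT^{1-p}r^n,\label{osc}\\
\int_Eg(x,|\nabla u|)\le C(|E|/|B|)^{\beta_0}\,r\Theta.\label{ui}
\end{gather}
In particular, \eqref{ff} implies $\int_{B_r}g(x,|\nabla u|)\le Cr$ for all balls.
\end{lemma}

\begin{proof}
By \eqref{A1}, $g(x,\lambda)\approx\Theta r^{1-n}$ on $3B\cap\Omega$. Hence $(|\nabla u|/\lambda)^p\le1+C\vp(x,|\nabla u|)/\vp(\bar x,\lambda)$. This and Poincar\'e's inequality give \eqref{osc}. For large $T$, apply Lemma~\ref{L1} with $M=|u-c_B|$ and $K=2^iTr\lambda$, and sum over $i\ge0$:
\[
\int_{B\cap\{|u-c_B|>2Tr\lambda\}}g(x,|\nabla u|)\le CT^{(1-p)/n}r\Theta .
\]
On the rest of $E$, \eqref{g} with $t=T^2\lambda$ gives the bound $C(T^{2(q-1)}|E|/|B|+T^{-1})r\Theta$. Optimizing in $T$ proves \eqref{ui}.
\end{proof}

The next lemma is an iteration over levels. Its power growth version is in \cite[Lemma~8]{Ha}.

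\begin{lemma}\label{L3}
Let $z\ge0$ be a.e. finite on an open set $O\subset\Omega$, with truncations in $W^{1,1}_{\rm loc}(O)$ and $g(\cdot,|\nabla z|)\in L^1_{\rm loc}(O)$. Suppose that for all $k>0$ and $0\le\phi\in C_c^\infty(O)$
\[
\int_{\{z<k\}}\vp(x,|\nabla z|)\phi\le C\int T_k(z)\,g(x,|\nabla z|)\,|\nabla\phi| .
\]
Then $\vp(\cdot,|\nabla z|)\in L^1_{\rm loc}(O)$. The bound is uniform over families that are locally bounded in measure and have $g(\cdot,|\nabla z|)$ bounded in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Suppose that locally $\int_{\{z<k\}}\vp(x,|\nabla z|)\le Ck^\beta$ for $k\ge1$, where $0<\beta\le1$. This holds with $\beta=1$. By Poincar\'e's inequality, locally $|\{z>k\}|\le Ck^{\beta-p}$. For large $k$, Lemma~\ref{L1} then gives locally $\int_{\{2k<z\le4k\}}g(x,|\nabla z|)\le Ck^{\beta-1-\ve}$ with $\ve=(p-1)/n$. Insert this in the hypothesis and sum dyadically. If $\beta<\ve$, the energy is finite. Otherwise $\beta$ can be replaced by $\beta-\ve/2$.
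\end{proof}

\begin{proposition}[Cut-off functions and good radii]\label{cut}
Let $O'\Subset O$ be bounded open sets and $\delta=1/(2p')$. Let $M,\Lambda\ge0$ on $O$ vanish outside $\Omega$, with $T_kM\in W^{1,1}(O)$, $M^\delta\in L^1(O)$, and $|\nabla M|\le\Lambda$. Put $G=g(x,\Lambda)\one_O$ and assume
\[
\int_{O\cap\{M\le k\}}\vp(x,\Lambda)\le Lk\quad(k\ge1),\qquad\int_{B_r}G\le Lr\quad\text{for all balls}.
\]
Let $\Gamma=1+\Gamma_0$ with $0\le\Gamma_0\in L^{\wvp}(\Omega)$. Then for large integers $k$ there are Borel functions $\psi_k:\rn\to[0,1]$ in $W^{1,1}_{\rm loc}$ with the following properties.
\begin{itemize}
\item[(i)] $\psi_k=0$ a.e. on $O'\cap\{M>2k\}$, $\psi_k\to1$ in measure, $\int G|\nabla\psi_k|\le C$, and $\int\Gamma|\nabla\psi_k|\to0$.
\item[(ii)] If $|X|\le C(G+\Gamma)$, then $\dv(\psi_kX)=\psi_k\dv X+X\cdot\nabla\psi_k$ on every open subset of $O'$ where $\dv X$ is a Radon measure.
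\item[(iii)] The set $S=O'\cap\bigcap_k\{\psi_k=0\}$ is Lebesgue null. If a finite measure $\sigma\ge0$ is concentrated on $S$, then for $\sigma$-a.e. $x_0$ there are $r_j\to0$ such that, with $\Theta_j=\sigma(B_{r_j}(x_0))$,
\[
\int_{B_{8r_j}(x_0)}G\le C(x_0)\,r_j\Theta_j,\qquad\int_{B_{8r_j}(x_0)}\Gamma=o(r_j\Theta_j).
\]
In particular, $\Theta_jr_j^{1-n}\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. A modular estimate.} Let $G_k=G\one_{\{M\le Dk\}}$, where the constant $D$ is fixed in Step~2. Take $x\in B\cap\Omega$ and $t$ with $g(x,t)=(G_k)_B$, and suppose $t\ge1$. By \eqref{A1}, $g(y,t)\approx g(x,t)$ on $B\cap\Omega$. Wherever $G_k(y)\ge g(x,t)/2$, \eqref{g} therefore gives $\vp(y,\Lambda)\ge c\,\vp(x,t)(G_k(y)/g(x,t))^{q'}$. These points carry at least half of $\int_BG_k$. It follows that
\[
\wvp(x,\Mx G_k)\le C+C\big[\Mx\big(\vp(\cdot,\Lambda)^{1/q'}\one_{O\cap\{M\le Dk\}}\big)\big]^{q'} .
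\]
By the Hardy--Littlewood theorem, $\int_\Omega\wvp(x,\Mx G_k)\le Ck$. Choose $N_k\to\infty$ so slowly that $Y=\Mx G_k+N_k\Mx\Gamma$ also satisfies $\int_\Omega\wvp(x,Y)\le Ck$.

\emph{Step 2. A covering.} Put $z_t=(M/t)^\delta\one_{\{M>t\}}$. The coarea formula, Young's inequality, and $(1-\delta)p>1$ give
\[
\frac1k\int_k^{2k}\!\!\int_OY\,d|Dz_t|\,dt\le\frac Ck\int_{\{M>k\}}Y\Big(\frac kM\Big)^{1-\delta}\Lambda\le C+C\sum_{i\ge0}2^{i-i(1-\delta)p}\le C.
\]
Fix $t\in(k,2k)$ with $z_t\in BV(O)$ and $\int Y\,d|Dz_t|\le C$. The measure
\[
\omega=Y|Dz_t|+\sum_{i\ge0}\frac{2^{-i\delta/n}}{2^ik}\,\vp(x,\Lambda)\one_{\{M\le2^ik\}}\,dx
\]
on $O$ has mass at most $C$.

Let $r_0=\operatorname{dist}(O',\partial O)$, and note that $\int z_t\to0$ as $k\to\infty$. For large $k$ and a.e. $x\in O'\cap\{M>2k\}$, there is thus a largest $r<r_0$ with $(z_t)_{B_r}=1/2$. Here and below the balls are centered at $x$. Since $z_t$ vanishes on at least half of $B_r$, Poincar\'e's inequality gives $|Dz_t|(B_r)\ge cr^{n-1}$. Therefore, for $R\ge r$,
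\[
N_k\le(G_k+N_k\Gamma)_{B_R}\le\inf_{B_r}Y\le Cr^{1-n}\omega(B_r).
\]
If also $3R\le r_0$, the maximality of $r$ gives $|B_{3R}\cap\{M>2^ik\}|\le C2^{-i\delta}|B_R|$ for $i\ge1$. So Lemma~\ref{L1} applies with $K=2^ik$ for all $i\ge i_0(n,p)$. Taking $D=2^{i_0+1}$ and summing, we obtain
\begin{equation}\label{box}
\frac1R\int_{B_R}(G+N_k\Gamma)\le C(R/r)^{n-1}\omega(B_r)+C\omega(B_{3R}).
\end{equation}

We pass to a doubling ball, as in \cite{To}. Let $\vr=600^jr$ with the least $j\ge0$ for which $\omega(B_{600\vr})\le600^{n-1}\omega(B_\vr)$. Then $cN_k\vr^{n-1}\le(\vr/r)^{n-1}\omega(B_r)\le\omega(B_\vr)\le C$. Hence $600\vr\le r_0$ for large $k$, and for $R=200\vr$ the right-hand side of \eqref{box} is at most $C\omega(B_\vr)$. Vitali's lemma gives a countable family $\mathcal F_k$ of balls that covers almost all of $O'\cap\{M>2k\}$ and satisfies
\begin{equation}\label{sum}
\sum_{B\in\mathcal F_k}\frac1{r_B}\int_{40B}(G+N_k\Gamma)\le C .
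\end{equation}
In particular $\sum r_B^{n-1}\le C/N_k$.

\emph{Step 3. Conclusion.} Let $\eta_B=T_1((2-|x-x_B|/r_B)_+)$ and $\psi_k=1-\sup_{B\in\mathcal F_k}\eta_B$. Then (i) and $|S|=0$ follow from \eqref{sum}. The product rule holds for finite subfamilies. The corresponding functions converge to $\psi_k$ everywhere, and their gradients converge in $L^1((G+\Gamma)\,dx)$. This proves (ii).

For (iii), call $B\in\mathcal F_k$ light if $\sigma(2B)\le\ve r_B^{-1}\int_{40B}(G+N_k\Gamma)$. The union of the doubled light balls has $\sigma$-measure at most $C\ve$. By Fatou's lemma, outside a set of $\sigma$-measure $C\ve$, each $x_0\in S$ lies for infinitely many $k$ in some $2B$ with $B\in\mathcal F_k$ not light. Take $r_j=4r_B$, and finally let $\ve\to0$.
\end{proof}

\section{Renormalized solutions}\label{s:ren}

\begin{proposition}\label{P:ren}
A function $u$ is a renormalized solution if and only if it is a finite flux solution. In that case \eqref{ren} also holds for all Lipschitz $\phi$ on $\rn$ provided $h(0)=0$. Moreover,
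\begin{gather}
\tfrac1l\one_{\{0<\pm u<l\}}P\cdot\nabla u\,dx\overset*\rightharpoonup\mu_s^\pm\quad\text{on $\overline\Omega$ as }l\to\infty,\label{band}\\
\int P\cdot\nabla z=\int z\,d\mu_\vp\quad\text{if $z\in W_0^{1,\vp}\cap L^\infty$ vanishes on some set $\{|u|\ge l\}$.}\label{test}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Renormalized solutions have finite flux.} For compactly supported $h$, \eqref{ren} shows that \eqref{chain} applies to $X=h(u)P$. Taking $h=1$ on $[-l,l]$ gives \eqref{test}. For $0\le k<l$, use \eqref{test} with $z=T_1((u-k)_+/(l-k))-T_1(u_+)$:
\[
\frac1{l-k}\int_{\{k<u<l\}}P\cdot\nabla u\le\int_{\{0<u<1\}}P\cdot\nabla u+|\mu|(\Omega).
\]
Negative levels are treated in the same way. So \eqref{ff} holds, and $P\in L^1(\Omega)$ by Lemma~\ref{L2}.

\emph{Step 2. Defect measures.} Let $u$ be a finite flux solution, and write $|\mu_\vp|=f_0-\dv G_0$. Apply Proposition~\ref{cut} with $O'\supset\overline\Omega$, $M=|u|$, $\Lambda=|\nabla u|$, and $\Gamma_0=\gamma_0+|G_0|+G/(1+M)$. Its hypotheses follow from Lemma~\ref{L2}, the bound $|\{M>k\}|\le Ck^{1-p}$, and $\int\wvp(x,G/(1+M))\le C\sum_i2^{i-iq'}$.

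We have $\psi_kP\in L^{\wvp}$ and $-\dv(\psi_kP)=\psi_k\mu-P\cdot\nabla\psi_k$ in $\Omega$. Hence $\psi_k\mu$ is diffuse, and so $\mu_s$ is concentrated on $S$. By \eqref{chain},
\begin{equation}\label{star}
\int\psi_kP\cdot\nabla z+\int zP\cdot\nabla\psi_k=\int z\psi_k\,d\mu_\vp\qquad\text{for }z\in W_0^{1,\vp}\cap L^\infty .
\end{equation}
The product rule for $G_0$ shows that $\int(1-\psi_k)\phi\,d|\mu_\vp|\to0$ for $\phi\in C_c^\infty(\Omega)$. Thus $\psi_k\to1$ in $L^1(|\mu_\vp|)$ and $|\mu_\vp|(S)=0$.

Along a subsequence, $\mp\one_{\{\pm u>0\}}P\cdot\nabla\psi_k\overset*\rightharpoonup\nu^\pm$ on $\overline\Omega$. By the choice of $\Gamma$, $\int_{\{|u|\le l\}}|P||\nabla\psi_k|\to0$ for each $l$. So \eqref{star} yields
\begin{equation}\label{2star}
\int P\cdot\nabla(h(u)\phi)=\int h(u)\phi\,d\mu_\vp+h(+\infty)\int\phi\,d\nu^+-h(-\infty)\int\phi\,d\nu^- .
\end{equation}
This holds for $\phi\in C_c^\infty(\Omega)$, and for all Lipschitz $\phi$ if $h(0)=0$.

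The functions $T_1(u_\pm/l)$ tend to zero in $W_0^{1,\vp}$. Using them in \eqref{2star} gives \eqref{band} with $\nu^\pm$ in place of $\mu_s^\pm$, so $\nu^\pm\ge0$. Put $X^\pm=\pm T_1(u_\pm)P$. By \eqref{2star}, $-\dv X^\pm=\nu^\pm+m^\pm$ in $\rn$, where
\[
|m^\pm|\le m_0:=|\mu_\vp|+\one_{\{|u|<1\}}P\cdot\nabla u\,dx .
\]
On the other hand, \eqref{star} says that $-\dv(\psi_kX^\pm)+X^\pm\cdot\nabla\psi_k=\psi_km^\pm$. Comparing with the product rule gives $\psi_k\nu^\pm=0$. Thus $\sigma=\nu^++\nu^-$ is concentrated on $S$, and $m_0\perp\sigma$.

The choice $h\equiv1$ gives $\mu_s=\nu^+-\nu^-$ in $\Omega$. It remains to prove that $\nu^+\perp\nu^-$ and $\sigma(\partial\Omega)=0$.

\emph{Step 3. Estimates at good radii.} Fix a $\sigma$-typical point $x_0$ as in Proposition~\ref{cut}(iii). Let $d^\pm$ be the densities of $\nu^\pm$ there, so $d^++d^-=1$. We center balls at $x_0$ and drop the index $j$. By \eqref{diff},
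\begin{equation}\label{dens}
\int X^\pm\cdot\nabla\eta=(d^\pm+o(1))\int\eta\,d\sigma
\end{equation}
for radial cut-off functions $\eta$. Hence $\sigma(B_{7r})\le C\Theta$ and $m_0(B_{7r})=o(\Theta)$. Then \eqref{2star} gives
\begin{equation}\label{loc}
\int_{B_{6r}\cap\{k<u<l\}}\vp(x,|\nabla u|)\le C\Theta(l-k)\qquad\text{for all }k<l .
\end{equation}
So Lemma~\ref{L2} applies on $B_{2r}$, and $\lambda\to\infty$.

\emph{Step 4. No cancellation.} We claim that $d^+=0$ if $|B_{2r}\cap\{u\le0\}|\ge c|B_{2r}|$ along a subsequence. We use De Giorgi's measure shrinking argument. Fix $i\ge0$ and let $K=2^{-i}r\lambda$. In \eqref{2star} take $h(t)=T_1(t_+)T_K((1+K-t)_+)$ and $\phi=\eta^q$, where $\eta$ is a cut-off function between $B_{2r}$ and $B_{3r}$. By \eqref{g}, $G\eta^{q-1}K/r\le\ve\vp(x,|\nabla u|)\eta^q+C_\ve\vp(x,K/r)$. After absorption we get
\[
\int_{B_{2r}\cap\{1<u<1+K\}}\vp(x,|\nabla u|)\le Cr^n\vp(\bar x,K/r)+o(K\Theta)\le Cr^n\vp(\bar x,K/r)
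\]
for $j\ge j(i)$, with $C$ independent of $i$. On the same set it follows that $\int|\nabla u|^p\le C(K/r)^pr^n$ and $\int G\le C2^{-i(p-1)}r\Theta$.

Let $y_i=|B_{2r}\cap\{u>1+2^{-i}r\lambda\}|/|B_{2r}|$. Apply the $L^1$ Poincar\'e inequality to $u$ truncated between $1+K/2$ and $1+K$, and then H\"older's inequality. This gives $y_i^{p'}\le C(y_{i+1}-y_i)$. Summing over $I\le i<2I$, we find $y_I\le CI^{-1/p'}$ for large $j$. Since $|P|\le C\Gamma$ on $\{|u|\le1\}$, \eqref{ui} yields
\[
\limsup_{j\to\infty}\frac1{r\Theta}\int_{B_{2r}}|X^+|\le CI^{-\beta_0/p'}+C2^{-I(p-1)} .
\]
Letting $I\to\infty$ and using \eqref{dens} proves the claim. Symmetrically, $d^-=0$ if $\{u\ge0\}$ occupies a fixed portion of $B_{2r}$ along a subsequence.

One of the two alternatives always occurs, so $d^+d^-=0$. At a point of the Lipschitz boundary both occur, which contradicts $d^++d^-=1$. Hence $\nu^\pm=\mu_s^\pm$.
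\end{proof}

\section{Approximable solutions}\label{s:app}

\begin{proposition}\label{P:comp}
Let $u_j$ be renormalized solutions with data $\mu_j\overset*\rightharpoonup\mu$, and let $P_j=\A(x,\nabla u_j)$. Along a subsequence, $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e., and $P_j\to\A(x,\nabla u)$ in $L^1(\Omega)$. The limit $u$ is a finite flux solution with datum $\mu$.
\end{proposition}

\begin{proof}
The masses $|\mu_j|(\Omega)$ are bounded. By \eqref{ren} with $\phi=1$, \eqref{ff} holds uniformly in $j$. So $T_ku_j$ is bounded in $W_0^{1,\vp}$ and $|\{|u_j|>k\}|\le Ck^{1-p}$. Hence a subsequence converges a.e. to some $u\in\mathcal T_0^{1,\vp}(\Omega)$. By Lemma~\ref{L2}, the $P_j$ are equi-integrable.

For the gradients we follow \cite{BM}. Let $\phi\in C^1(\rn)$, and let $\eta\in C_c^\infty(\Omega)$ satisfy $0\le\eta\le1$. The function $z=\eta T_\delta(u_j-\phi)$ equals $\delta\eta T_1(u_j)$ where $|u_j|$ is large. So \eqref{ren} and \eqref{test} give $|\int P_j\cdot\nabla z|\le3\delta|\mu_j|(\Omega)$. Therefore
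\[
\limsup_{j}\int_{\{|u_j-\phi|<\delta\}}\eta\,(P_j-\A(x,\nabla\phi))\cdot\nabla(u_j-\phi)\le C\delta-\int\eta\,\A(x,\nabla\phi)\cdot\nabla T_\delta(u-\phi).
\]
The right-hand side tends to zero with $\delta$. By strict monotonicity, $\nabla u_j\to\nabla\phi=\nabla u$ in measure on $\{u=\phi\}$. By the Lusin property of Sobolev functions, countably many such sets exhaust $\Omega$ up to a null set. Vitali's theorem and Fatou's lemma finish the proof.
\end{proof}

\begin{remark}\label{R:comp}
For weak solutions with fluxes bounded in $L^1$, the proof of a.e. convergence does not use (A1$^*$). The argument for the gradients is local. It also applies to fields of the form \eqref{dp} whose coefficients converge locally uniformly.
\end{remark}

\section{Uniqueness under asymptotic homogeneity}\label{s:uni}

Let $u,v$ be renormalized solutions with the same datum $\mu$. Fix $l>0$ and put
\[
F=\A(x,\nabla u)-\A(x,\nabla v),\qquad\chi=T_1((u-v)_+/l),\qquad\kappa=F\cdot\nabla\chi\ge0,\qquad\sigma=|\mu_s| .
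\]
Here $\nabla\chi$ stands for $l^{-1}\one_{\{0<u-v<l\}}(\nabla u-\nabla v)$.

\begin{lemma}\label{L:red}
We have $\kappa\in L^1(\Omega)$, and there is $f\in L^\infty(\sigma)$ such that
\begin{equation}\label{defect}
-\dv(\chi F)+\kappa=f\sigma\qquad\text{in }\rn .
\end{equation}
If $f\le0$ $\sigma$-a.e. for every $l$ and every ordered pair of solutions, then the solution is unique.
\end{lemma}

\begin{proof}
Let $\zeta_k=T_1((2-(|u|+|v|)/k)_+)$ and $\phi\in C^\infty(\rn)$. By \eqref{test}, $\int F\cdot\nabla(\chi\zeta_k\phi)=0$. By \eqref{band}, $\limsup_k\int|\phi||F||\nabla\zeta_k|\le C\int|\phi|\,d\sigma$. Letting $k\to\infty$, first with $\phi=1$, gives $\kappa\in L^1$ and \eqref{defect}.

If $f\le0$, then $\int\kappa=\int f\,d\sigma\le0$. Varying $l$ and exchanging $u$ and $v$ shows that $\nabla u=\nabla v$ a.e. Then
\[
\int|\nabla T_1(T_ku-T_kv)|\le\int_{\{k-1<|u|<k\}}|\nabla u|+\int_{\{k-1<|v|<k\}}|\nabla v|\to0
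\]
by \eqref{ff} and H\"older's inequality. Poincar\'e's inequality gives $u=v$.
\end{proof}

We first treat the homogeneous limit problem. The density $\kappa_0$ in the proof plays the role of the one in \cite[Lemma~6]{Ha}.

\begin{proposition}[Kato inequality]\label{P:kato}
Let $s>1$. Let $U,V$ be a.e. finite on $B_2$, with truncations in $W^{1,s}(B_2)$. Let $P,Q\in L^1(B_2)^n$ satisfy $-\dv P=-\dv Q=\nu\ge0$. Assume the following.
\begin{itemize}
\item[(a)] $P\cdot\nabla U\ge c(|\nabla U|^s+|P|^{s'})$ a.e., and likewise for $(V,Q)$.
\item[(b)] $\int|H'(U)|\,\phi\,P\cdot\nabla U\le\int H(U)P\cdot\nabla\phi$ for $0\le\phi\in C_c^\infty(B_2)$ and every nonincreasing Lipschitz $H\ge0$ with compactly supported $H'$, and likewise for $(V,Q)$.
\item[(c)] At a.e. point, for all $t\in[1,2]$ and $\ve>0$, the quantity $D_t=(P-t^{s-1}Q)\cdot(\nabla U-t\nabla V)$ is nonnegative and
\[
|\nabla U-t\nabla V|^s\le\ve(|\nabla U|^s+|\nabla V|^s)+C_\ve D_t .
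\]
\end{itemize}
Then $-\dv(\one_{\{U>V\}}(P-Q))\le0$ in $B_2$.
\end{proposition}

\begin{proof}
\emph{Step 1. Supersolution estimates.} By (a), (b), and Lemma~\ref{L3} with $\vp=t^s$, we have $U_-\in W^{1,s}_{\rm loc}$. Letting $H\to\one_{(-\infty,k)}$ in (b) gives $-\dv(\one_{\{U<k\}}P)\ge0$. So each $\min\{U,k\}$ is a weak supersolution of an equation with standard $s$-growth. By \cite{Tr}, such functions are locally bounded below. When nonnegative, they satisfy the weak Harnack inequality with some exponent larger than $s-1$. The same holds for $V$.

The claim is local, so we add a common constant and assume $U,V\ge1$. Taking $H=\min\{U,k\}^{-\ve}$ in (b) gives $\int|\nabla U|^sU^{-1-\ve}\phi^s\le C\int U^{s-1-\ve}|\nabla\phi|^s$. We use this with $\ve=s-1$, and with small $\ve$ together with the H\"older and weak Harnack inequalities. On small balls we get
\begin{equation}\label{wh}
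\int_{B_\vr}|\nabla\log U|^s\le C\vr^{n-s},\qquad\frac1\vr\int_{B_\vr}|\nabla U|^{s-1}\le C\vr^{n-s}\big(\operatorname*{ess\,inf}_{B_\vr}U\big)^{s-1}.
\end{equation}
Also, directly from (b),
\begin{equation}\label{lf}
\int_{B_{6\vr}\cap\{k<U<l\}}|\nabla U|^s\le C\,\frac{l-k}\vr\int_{B_{7\vr}}|P| .
\end{equation}
The same estimates hold for $V$. By these and Lemma~\ref{L2}, Proposition~\ref{cut} applies locally with $\vp=t^s$, $M=U+V$, $\Lambda=|\nabla U|+|\nabla V|$, and $\Gamma=1$.

\emph{Step 2. The ratio.} Fix $t\in(1,2)$ and put
\[
\theta=\min\{\max\{U/V,1\},t\},\qquad Z=(\theta-1)P-\frac{\theta^s-1}sQ,\qquad\kappa_0=(P-\theta^{s-1}Q)\cdot\nabla\theta .
\]
Then $\kappa_0=V^{-1}D_\theta\one_{\{1<U/V<t\}}\ge0$, and $\theta-1\le(\theta^s-1)/s$. On $\{M\le2k\}$ the function $\theta$ agrees with the $W^{1,s}$ function $\theta_k$ built in the same way from $T_{2k}U$ and $T_{2k}V$.

Let $\phi\ge0$ be a test function. Test $-\dv(\psi_kP)+P\cdot\nabla\psi_k=\psi_k\nu$ with $\phi$ times a mollification of $\theta_k-1$. Test the equation for $Q$ with $\phi$ times the same mollification of $(\theta_k^s-1)/s$. Subtract, and remove the mollification using $\psi_kP,\psi_kQ\in L^{s'}$. This gives
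\[
\int\psi_kZ\cdot\nabla\phi+\int\phi Z\cdot\nabla\psi_k+\int\psi_k\kappa_0\phi\le0 .
\]
Letting $k\to\infty$ shows that $\kappa_0\in L^1_{\rm loc}$ and that $\tau=-\dv Z+\kappa_0$ is bounded above by a measure. So $\tau$ is a Radon measure. By the product rule, the last display means $\psi_k\tau\le0$. Thus $\tau^+$ is concentrated on $S$.

\emph{Step 3. $\tau^+=0$.} Suppose not. Take a $\tau^+$-typical point and radii $\vr\to0$ as in Proposition~\ref{cut}(iii), with $\Theta=\tau^+(B_\vr)$. By \eqref{diff},
\begin{equation}\label{zd}
\int Z\cdot\nabla\eta=(1+o(1))\int\eta\,d\tau^+
\end{equation}
for radial cut-off functions. Hence $\tau^+(B_{2\vr})\le C\Theta$, and so $\int_{B_{2\vr}}\kappa_0=o(\Theta)$. From \eqref{zd} and \eqref{wh} we also get $\Theta\le C\vr^{n-s}(\operatorname{ess\,inf}_{B_{2\vr}}M)^{s-1}$.

Where $\nabla\theta\ne0$ we have $U\approx V\approx M$. So (c) gives
\[
|\nabla\theta|^s\le C\ve\big(|\nabla\log U|^s+|\nabla\log V|^s\big)+C_\ve M^{1-s}\kappa_0 .
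\]
Consequently $\vr^{s-n}\int_{B_{2\vr}}|\nabla\theta|^s\to0$. With $\bar\theta=(\theta)_{B_{2\vr}}$, the mean of $|\theta-\bar\theta|$ over $B_{2\vr}$ therefore tends to zero. By \eqref{lf} and \eqref{ui}, $\int_{B_{2\vr}}(|P|+|Q|)|\theta-\bar\theta|=o(\vr\Theta)$. For a radial cut-off function $\eta$ between $B_\vr$ and $B_{2\vr}$ we conclude that
\[
\int Z\cdot\nabla\eta=\Big(\bar\theta-1-\frac{\bar\theta^s-1}s\Big)\int\eta\,d\nu+o(\Theta)\le o(\Theta).
\]
This contradicts \eqref{zd}.

Thus $-\dv Z\le0$. Divide by $t-1$ and let $t\downarrow1$.
\end{proof}

\begin{proposition}\label{P:blow}
Assume $(\A5)$. For $\sigma$-a.e. $x_0$ the following is true. If the conclusion of $(\A6)$ holds for all sequences with $r_j^{n-1}g(x_0,\lambda_j)=\sigma(B_{r_j}(x_0))$, then $f(x_0)\le0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Rescaling.} Apply Proposition~\ref{cut} with $M=|u|+|v|$, $\Lambda=|\nabla u|+|\nabla v|$, and $\Gamma_0=\gamma_0$. As in Proposition~\ref{P:ren}, $\sigma$ is concentrated on $S$, and \eqref{loc} holds for both $u$ and $v$ along the good radii $r_j$ at a typical point $x_0$. We may assume that $\mu_s^+$ has density one at $x_0$. Otherwise replace $(u,v,\mu,\A(x,\xi))$ by $(-v,-u,-\mu,-\A(x,-\xi))$, which does not change $f$.

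Let $g(x_0,\lambda_j)=\Theta_jr_j^{1-n}$, and let $c_j$ be a median of $u$ on $B_{6r_j}(x_0)$. On $B_2$ put
\[
U_j(y)=\frac{u(x_0+r_jy)-c_j}{r_j\lambda_j},\qquad \A_j(y,\xi)=\frac{\A(x_0+r_jy,\lambda_j\xi)}{g(x_0,\lambda_j)},\qquad P_j=\A_j(y,\nabla U_j).
\]
Define $V_j$ and $Q_j$ from $v$ and its own medians. By Lemma~\ref{L2}, along a subsequence $U_j\to U$ and $V_j\to V$ a.e., and their truncations converge weakly in $W^{1,p}$. Also $P_j\rightharpoonup P$ and $Q_j\rightharpoonup Q$ weakly in $L^1$.

The measures $\sigma(x_0+r_j\,\cdot)/\Theta_j$ converge weakly-$*$ on $B_2$ to some $\nu$ with $\nu(\overline B_1)\ge1$. The same rescalings of $|\mu_\vp|+\mu_s^-+\kappa\,dx$ tend to zero. Hence $-\dv P=-\dv Q=\nu$.

By $(\A5)$ and \eqref{A1}, the maps $\A_j(y,\cdot)$ are locally bounded and equicontinuous, for $y$ outside a null set. Their cluster points as $j\to\infty$, with $y$ allowed to vary, form a compact set $\mathcal K\subset C_{\rm loc}(\rn;\rn)$. After passing to the subsequence in $(\A6)$, every $\mathbf a\in\mathcal K$ is strictly monotone and $(s-1)$-homogeneous. Compactness gives, uniformly on $\mathcal K$,
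\begin{equation}\label{K}
\begin{gathered}
\mathbf a(\xi)\cdot\xi\ge c(|\xi|^s+|\mathbf a(\xi)|^{s'}),\\
|\xi-\xi'|^s\le\ve(|\xi|^s+|\xi'|^s)+C_\ve(\mathbf a(\xi)-\mathbf a(\xi'))\cdot(\xi-\xi').
\end{gathered}
\end{equation}

A subsequence of $(\nabla U_j,\nabla V_j,P_j,Q_j)$ generates a Young measure \cite{Bl}. We denote its variables by $(\xi_1,\xi_2,\mathsf a_1,\mathsf a_2)$ and its averages by $\langle\cdot\rangle$. On its support, $\mathsf a_1=\mathbf a(\xi_1)$ and $\mathsf a_2=\mathbf a(\xi_2)$ for a common $\mathbf a\in\mathcal K$. Its barycenter is $(\nabla U,\nabla V,P,Q)$. By lower semicontinuity and \eqref{K}, $\int_{\{|U|<k\}}\langle|\xi_1|^s+|\mathsf a_1|^{s'}\rangle<\infty$, and likewise for $V$.

\emph{Step 2. A div-curl identity.} We claim that
\begin{equation}\label{dc}
\langle\mathsf a_i\cdot\xi_m\rangle=\langle\mathsf a_i\rangle\cdot\langle\xi_m\rangle\quad\text{a.e.},\qquad i,m\in\{1,2\}.
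\end{equation}
We treat $i=1$, $m=2$; the other cases are identical. Fix $k$ with $|\{|V|=k\}|=0$, and fix a measurable $E\subset\{|U|<k,\ |V|<k\}$. Lipschitz truncation \cite{AF} gives $CN$-Lipschitz functions $\phi_j$ with $|\phi_j|\le k$ that equal $T_kV_j$ outside $E_j=B_2\cap\{\Mx(|\nabla T_kV_j|\one_{B_2})>2N\}$. The weak type estimate gives
\[
\limsup_j|E_j|\le\frac CN\int_{\{|V|<k\}}\langle(|\xi_2|-N)_+\rangle=o(N^{-s}).
\]
Along a subsequence $\phi_j\to\phi^N$ uniformly, and $|\{\phi^N\ne T_kV\}|=o(N^{-s})$. So $\nabla\phi^N\to\nabla T_kV$ in $L^s$ as $N\to\infty$.

The measures $\dv P_j$ are bounded. Hence $P_j\cdot\nabla\phi_j\to P\cdot\nabla\phi^N$ in distributions and, by equi-integrability, weakly in $L^1$. Let $\Pi_N$ be the projection onto $\overline B_{2N}$. The fields $\nabla\phi_j$ and $\Pi_N\nabla T_kV_j$ agree a.e. outside $E_j$, and
\[
\limsup_jN\int_{E\cap E_j}|P_j|\le N^s\limsup_j|E_j|+N\int_E\langle(|\mathsf a_1|-N^{s-1})_+\rangle\xrightarrow[N\to\infty]{}0 .
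\]
Thus $\int_EP\cdot\nabla\phi^N-\int_E\langle\mathsf a_1\cdot\Pi_N\xi_2\rangle\to0$ as $N\to\infty$. This proves \eqref{dc}.

\emph{Step 3. Conclusion.} Averaging \eqref{K}, with $\xi'=t\xi_2$ in the second line, and using \eqref{dc} gives (a) and (c) of Proposition~\ref{P:kato}. Condition (b) follows from the rescaled identity \eqref{ren} by lower semicontinuity and \eqref{dc}, since the rescalings of $|\mu_\vp|+\mu_s^-$ vanish. These conditions are unaffected by adding a constant to $V$. With $W=U-V$ we obtain
\[
-\dv(\one_{\{W>c\}}(P-Q))\le0\qquad\text{for all }c\in\R .
\]

On any level set of $W$, \eqref{dc} gives $\langle(\mathsf a_1-\mathsf a_2)\cdot(\xi_1-\xi_2)\rangle=0$. So $\xi_1=\xi_2$ and $\mathsf a_1=\mathsf a_2$ there, and $P_j-Q_j\to0$ in $L^1$ of that set.

The rescaling of $\chi$ has the form $h_j(U_j-V_j)$ with nondecreasing $h_j:\R\to[0,1]$. By Helly's theorem we may assume $h_j\to h$ pointwise. The function $h$ has only countably many jumps, so \eqref{defect} passes to the limit:
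\[
f(x_0)\nu=-\dv(h(W)(P-Q))=-\int_\R\dv(\one_{\{W>c\}}(P-Q))\,dh(c)\le0 .\qedhere
\]
\end{proof}

\section{The borderline double phase case}\label{s:end}

In this section $\A$ is given by \eqref{dp}, $q/p\le1+\alpha/n$, and equality holds in \eqref{range}. Then $p\le n$. Put $\gamma=(n-p)/(p-1)$, so that $(\gamma+1)(q-p)=\alpha$.

We use the following result of \cite{CM,BCM}. Finite energy solutions of $\dv\A(x,\nabla U)=0$ are locally $C^{1,\beta}$. The bounds depend only on $n,p,q,\alpha$, $\|a\|_{C^{0,\alpha}}$, the domains, and the energy. If $|\nabla U|\le L$ on $B_r$ with $r\le1$, rescaling by $r\sup_{B_r}|\nabla U|$ therefore gives
\begin{equation}\label{reg}
\operatorname{osc}_{B_{\theta r}}\nabla U\le C\theta^\beta\sup\nolimits_{B_r}|\nabla U|,\qquad0<\theta\le1 .
\end{equation}

In the next lemma the function $z$ is allowed to jump across the critical set of $U$.

\begin{lemma}[Weighted Poincar\'e inequality]\label{L:P}
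Let $p>2$, and let $K$ be a compact subset of a bounded open set $O$. Let $U\in C^1(O)$ solve $\dv\A(x,\nabla U)=0$, with $\Lambda:=|\nabla U|\le L$ and $\|a\|_{C^{0,\alpha}(O)}\le L$. There are $\lambda_0,C>0$, independent of $U$ and $a$, such that
\[
\int_{\{\Lambda>0\}}\Lambda^pz^2\le C\int_{\{\Lambda>0\}}\Lambda^p|\nabla z|^2
\]
for every bounded, locally Lipschitz $z$ on $\{\Lambda>0\}$ that vanishes outside $K_0=K\cap\{0<\Lambda\le\lambda_0\}$.
\end{lemma}

\begin{proof}
\emph{Step 1. The radius of nondegeneracy.} Let $r_0=\min\{1,\operatorname{dist}(K,\partial O)\}/10$. For $y$ near $K$ with $\Lambda(y)>0$, let $\rho(y)$ be the largest $r\le r_0$ such that $\sup_{B_r(y)}\Lambda\le100\inf_{B_r(y)}\Lambda$. Then $\rho$ is $1$-Lipschitz, and $\rho\ge c\Lambda^{1/\beta}$ by \eqref{reg}.

Fix $N\ge1$. Let $y\in K_0$, $\lambda=\Lambda(y)$, and $\rho=\rho(y)<r_0$. We claim that
\begin{equation}\label{hole}
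\text{$B_{3\rho}(y)$ contains a ball of radius $c_N\lambda^{1/N}\rho$ on which $\Lambda\notin[\lambda/5,5\lambda]$.}
\end{equation}
Suppose first that $\Lambda<10\lambda$ on $\overline B_{2\rho}(y)$. Then $\Lambda\le\lambda/10$ somewhere in $\overline B_\rho(y)$, and \eqref{reg} gives \eqref{hole}. Otherwise, maximize $\Lambda(x)d(x)^N$ over $\overline B_{3\rho}(y)$, where $d(x)=\min\{\rho,3\rho-|x-y|\}$. At a maximum point $x$ we have $\Lambda(x)\ge10\lambda$ and $d(x)\ge(\lambda/L)^{1/N}\rho$. Moreover $\Lambda\le2^N\Lambda(x)$ on $B_{d(x)/2}(x)$. Again \eqref{reg} gives \eqref{hole}.

\emph{Step 2. Local $p$-harmonic replacements.} Cover $K_0$ by balls $B_i=B_{\rho(y_i)/100}(y_i)$, $y_i\in K_0$, with the balls $\frac15B_i$ disjoint. The balls $2B_i$ have bounded overlap. Take $0\le\zeta_i\in C_c^\infty(2B_i)$ with $\sum\zeta_i=1$ on $\bigcup B_i$ and $|\nabla\zeta_i|\le C/\rho$.

Let $U_i$ be $p$-harmonic in $100B_i$ with boundary values $U$. Testing both equations with $U-U_i$ gives $(|\nabla U-\nabla U_i|^p)_{100B_i}\le C\Lambda(y_i)^{(q-1)p'}$, where $(q-1)p'>p$. Interpolating with the H\"older estimates for both gradients, we find $\varkappa>0$ such that $|\nabla U-\nabla U_i|\le C\Lambda^{1+2\varkappa}$ on $50B_i$.

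For small $\lambda_0$, the equation for $U_i$ is thus nondegenerate on $50B_i$. Schauder estimates give $|D^kU_i|\le C\Lambda\rho^{1-k}$ on $20B_i$ for $k=2,3$. A second interpolation yields
\begin{equation}\label{close}
|\nabla U_i-\nabla U_j|+\rho\,|D^2U_i-D^2U_j|\le C\Lambda^{1+\varkappa}\qquad\text{on }2B_i\cap2B_j .
\end{equation}

\emph{Step 3. A Bernstein estimate.} Let $w(t)=t^m/(\ve^m+t^m)$ with $m=2/\beta$. Then $0\le tw'\le mw$, and $w(\Lambda)\rho^{-2}$ is bounded for fixed $\ve$. We may assume that the right-hand side in the lemma is finite, so all integrals below converge. The constants do not depend on $\ve$.

Let $\mathbb A_i$ be the derivative of $|\xi|^{p-2}\xi$ at $\nabla U_i$. Since $\dv(\mathbb A_i\nabla\partial_kU_i)=0$ and $w'\ge0$, the field $Y_i=w(|\nabla U_i|)\,\mathbb A_iD^2U_i\nabla U_i$ satisfies
\[
\dv Y_i\ge c\,w(\Lambda)\Lambda^{p-2}|D^2U_i|^2,\qquad|Y_i|\le Cw(\Lambda)\Lambda^{p-1}|D^2U_i| .
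\]
By \eqref{close}, $|Y_i-Y_j|\le Cw(\Lambda)\Lambda^{p+\varkappa}/\rho$ on overlaps.

Put $Z=\sum\zeta_i|\nabla U_i|$. On $\bigcup B_i$ we have $|Z-\Lambda|\le\Lambda/10$ and $|\nabla Z|\le\sum\zeta_i|D^2U_i|+C\Lambda^{1+\varkappa}/\rho$. Multiply the inequality for $\dv Y_i$ by $\zeta_iz^2$, integrate by parts, and sum over $i$. Using $\sum\nabla\zeta_i=0$ and Young's inequality, we obtain
\begin{equation}\label{bern}
\mathcal G:=\int w(\Lambda)\big(\Lambda^{p-2}|\nabla Z|^2z^2+\Lambda^p|\nabla z|^2\big)\le C\int\Lambda^p|\nabla z|^2+C\mathcal E,
\end{equation}
where $\mathcal E=\int w(\Lambda)\Lambda^{p+\varkappa}\rho^{-2}z^2$.

\emph{Step 4. Absorption.} Let $\Psi$ be smooth, equal to $1$ on $[0.9,2.2]$, and supported in $[1/2,3]$. For dyadic $\lambda\le\lambda_0$ put $z_\lambda=\Psi(Z/\lambda)z$. This function is Lipschitz on $\rn$ and supported in $K$. It equals $z$ on $\{\lambda\le\Lambda<2\lambda\}$, and
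\[
\sum_\lambda w(\lambda)\lambda^p\int|\nabla z_\lambda|^2\le C\mathcal G .
\]
The usual Poincar\'e inequality for each $z_\lambda$ gives $\int w(\Lambda)\Lambda^pz^2\le C\mathcal G$. So the set $\{\rho=r_0\}$ contributes at most $C\lambda_0^\varkappa\mathcal G$ to $\mathcal E$.

For dyadic $r$, cover $K_0\cap\{\lambda\le\Lambda<2\lambda,\ r\le\rho<2r,\ \rho<r_0\}$ with bounded overlap by balls $B=B_{3\rho(y)}(y)$ centered in this set. The function $z_\lambda$ vanishes on the ball given by \eqref{hole}. Hence $\int_Bz_\lambda^2\le C\lambda^{-n/N}r^2\int_B|\nabla z_\lambda|^2$. For each $\lambda$, at most $C\log(1/\lambda)$ values of $r$ occur. With $N=2n/\varkappa$ we conclude that $\mathcal E\le C\lambda_0^{\varkappa/4}\mathcal G$.

For small $\lambda_0$ this term is absorbed in \eqref{bern}. Letting $\ve\to0$ finishes the proof.
\end{proof}

\begin{proposition}\label{P:end}
If $a(x_0)=0$ and $\sigma(\{x_0\})>0$, then $f(x_0)=0$ in \eqref{defect}.
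\end{proposition}

\begin{proof}
\emph{Step 1. The blow-up.} As before we may assume $m=\mu(\{x_0\})>0$. Lemma~\ref{L2} applies with $\Theta=1$ on all small balls centered at $x_0$. By \eqref{osc}, medians of $u$ on $B_r(x_0)$ and $B_{2r}(x_0)$ differ by at most $Cr^{-\gamma}$. So the medians are $O(r^{-\gamma})$ if $p<n$. Put
\[
U_r=r^\gamma(u(x_0+r\,\cdot)-c_r),\qquad a_r=r^{-\alpha}a(x_0+r\,\cdot),
\]
where $c_r=0$ if $p<n$, and $c_r$ is a median on $B_r(x_0)$ if $p=n$. Define $V_r$ likewise. This scaling preserves the form of the equation, the bound \eqref{ff}, and $[a]_{C^{0,\alpha}}$.

By Lemma~\ref{L2} and Remark~\ref{R:comp}, along a sequence $r\to0$ the coefficients converge locally uniformly on $\rn$. The functions and their gradients converge a.e., and the fluxes converge in $L^1_{\rm loc}$. We denote the limits by $a,U,V,P,Q$. From now on $W=U-V$, $F=P-Q$, and $\Lambda=|\nabla U|+|\nabla V|$. We have $-\dv P=-\dv Q=m\delta_0$.

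Away from the origin the rescaled data tend to zero in total variation. So \eqref{ren} and Fatou's lemma show that $|U-c|$ and $|V-c|$ satisfy the hypothesis of Lemma~\ref{L3} there, for every constant $c$. Thus $U$ and $V$ are finite energy solutions locally in $\rn\setminus\{0\}$. The bounds are the same for all their rescalings. Therefore $U,V\in C^1(\rn\setminus\{0\})$ and $\Lambda\le C|y|^{-\gamma-1}$. In particular $a\Lambda^{q-p}\le C$, and so
\begin{equation}\label{lin}
F=\mathbb A\nabla W\quad\text{on }\{\Lambda>0\},\qquad\text{with $\mathbb A$ symmetric and }\ \mathbb A\approx\Lambda^{p-2}I .
\end{equation}

Suppose $p=n$. Test $\dv F=0$ with the function that equals $W$ on $B_R\setminus B_{2r}$ and is interpolated to the annular means of $W$ on $B_r$ and outside $B_{2R}$. This gives $\int_{B_R\setminus B_{2r}}F\cdot\nabla W\le C$, so $\nabla W\in L^n(\rn)$. By \eqref{lin}, $r^{-1}\int_{B_{2r}\setminus B_r}|F|\to0$ as $r\to0$. By \eqref{defect}, $f(x_0)m\delta_0$ is the divergence of a field bounded by $|F|$. Hence $f(x_0)=0$.

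From now on let $p<n$, and suppose $f(x_0)\ne0$. Since $\mu_s^-(\{x_0\})=0$, \eqref{band} gives $\nabla U_-=\nabla V_-=0$. Also $|U|,|V|\le C|y|^{-\gamma}$, by the bounds on medians and gradients. So $U,V\ge0$. Each of them solves a $p$-Laplace equation with a weight between $1$ and $C$, and has flux $m$ through spheres. The Caccioppoli and Harnack inequalities then give the matching lower bound. Since $F=0$ a.e. on $\{W=0\}$, \eqref{defect} passes to the limit. Thus
\begin{equation}\label{class}
U,V\approx|y|^{-\gamma},\qquad\dv F=0,\qquad-\dv(\one_{\{W>0\}}F)=f(x_0)m\delta_0\quad\text{in }\rn .
\end{equation}

Let $\mathcal C$ be the closure of the set of all rescalings of $(a,U,V)$, with $U,V$ converging in $C^1_{\rm loc}(\rn\setminus\{0\})$ and $a$ locally uniformly. It is compact by \eqref{reg}, and it is scale invariant. Its elements satisfy all the properties above with the same constants.

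By \eqref{lin} and \eqref{class}, $W_+$ solves $\dv(\mathbb A\nabla W_+)=0$ on $\{\Lambda>0\}$, where this equation is locally uniformly elliptic. By Harnack's inequality, $\one_{\{W>0\}}$ is locally constant on $\{\Lambda>0\}$.

\emph{Step 2. An energy inequality.} Let $\theta=W/V$, $b\ge0$, and $\ve>0$. Let $\zeta\ge0$ be Lipschitz with compact support in $(0,\infty)$. Test the last equation in \eqref{class} with $\zeta(V)^2(\theta_++\ve)^{-2b-1}$. Using $V\nabla\theta=\nabla W-\theta\nabla V$, \eqref{lin}, and Young's inequality, we get
\begin{equation}\label{log}
\int_{\{W>0,\ \Lambda>0\}}\zeta(V)^2\,\frac{\Lambda^{p-2}|\nabla\theta|^2}{(\theta+\ve)^{2b+2}}\le C\int_{\{W>0,\ V\in\operatorname{supp}\zeta\}}\frac{\Lambda^p}{(\theta+\ve)^{2b}},
\end{equation}
with $C$ independent of $\ve$.

It suffices to find one element of $\mathcal C$ for which $\nabla\log(\theta_++\ve)$ is bounded in $L^1_{\rm loc}(\rn\setminus\{0\})$ as $\ve\to0$. Indeed, Poincar\'e's inequality then forces $W>0$ a.e. or $W\le0$ everywhere, and both contradict \eqref{class}. If $p\le2$, the bound follows from \eqref{log} with $b=0$. So let $p>2$.

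\emph{Step 3. An extremal element.} Test $\dv Q=0$ with $\phi\,\theta_+/(\theta_++\ve)$, where $\phi\in C_c^\infty(\rn\setminus\{0\})$. By \eqref{log} with $b=0$, the term containing $\nabla\theta$ is at most
\[
C\Big(\int_{\{W>0\}}\phi^2\Lambda^p\frac{\ve^2}{(\theta+\ve)^2}\Big)^{1/2}\to0 .
\]
So $\one_{\{W>0\}}Q$ is divergence free off the origin. Testing it with compactly supported functions of $V$ shows that
\[
\Phi=\frac1{l-k}\int_{\{W>0,\ k<V<l\}}Q\cdot\nabla V
\]
does not depend on $0<k<l$. Hence $\Phi$ is scale invariant. It is lower semicontinuous on $\mathcal C$ by Fatou's lemma. Fix an element that minimizes $\Phi$. We claim that for each $\lambda_1>0$ there is $\theta_0>0$ such that
\begin{equation}\label{thin}
0<\theta(y)<\theta_0\quad\Longrightarrow\quad|y|^{\gamma+1}\Lambda(y)\le\lambda_1 .
\end{equation}

Suppose not. Then there are rescalings $(a_j,U_j,V_j)$ of the minimizer, converging in $\mathcal C$, and unit vectors $y_j\to y_\infty$ with $0<W_j(y_j)\to0$ and $\Lambda_j(y_j)>\lambda_1$. By \eqref{reg}, $\Lambda_j\ge\lambda_1/2$ on a fixed ball $2B$ centered at $y_\infty$. Harnack's inequality shows that $W_j>0$ and $W_j\to0$ on $B$. In the limit, $W=0$ and $\nabla V\ne0$ on $B$. Choose $k,l$ with $k<V<l$ on $\overline B$. The ball $B$ contributes a fixed positive amount to $\Phi$ along the sequence, and nothing in the limit. So the limit has strictly smaller $\Phi$, a contradiction.

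\emph{Step 4. Conclusion.} For the minimizer, take $b=(p-2)/2$ and put
\[
E_j=\int_{\{W>0,\ 2^j\le V<2^{j+1}\}}\frac{\Lambda^p}{V(\theta+\ve)^{2b}},\qquad j\in\mathbb Z .
\]
The measure $\Lambda^pV^{-1}dy$ is scale invariant, so $E:=\sup_jE_j\le C\ve^{-2b}$. Let $\zeta=1$ on $[1,2]$ with support in $[1/2,4]$, and let
\[
z=\zeta(V)\big((\theta+\ve)^{-b}-\theta_0^{-b}\big)_+\one_{\{W>0\}} .
\]
This function is bounded, locally Lipschitz on $\{\Lambda>0\}$, and supported in a fixed annulus. By \eqref{thin}, $\Lambda\le C\lambda_1$ where $z\ne0$. For small $\lambda_1$, Lemma~\ref{L:P} applies to both $U$ and $V$. Together with \eqref{log} it gives
\[
\int\Lambda^pz^2\le C\int\Lambda^p|\nabla z|^2\le C\lambda_1^2\int\Lambda^{p-2}|\nabla z|^2\le C\lambda_1^2E .
\]
Hence $E_0\le C\theta_0^{-2b}+C\lambda_1^2E$, with $C$ independent of $\lambda_1$ and $\ve$. Since \eqref{thin} is scale invariant, the same bound holds for every $E_j$. Choosing $\lambda_1$ small, we get $E\le C\theta_0^{-2b}$ uniformly in $\ve$.

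Locally $|\nabla\theta|\le C\Lambda$, and $2b+2=p$. So \eqref{log} bounds $\nabla\log(\theta_++\ve)$ in $L^p_{\rm loc}$. By Step~2 this is a contradiction.
\end{proof}

\section{Nonuniqueness}\label{s:non}

The coefficient in Theorem~\ref{T1}(ii) has the two-cone geometry of the Lavrentiev examples \cite{Zh,ELM}. Here there is no Lavrentiev gap. Instead, the flux of a Dirac mass can be divided arbitrarily between the cones.

\begin{proposition}\label{P:non}
Theorem~\ref{T1}(ii) holds.
\end{proposition}

\begin{proof}
Since $q\le p(1+\alpha/n)$ and \eqref{range} fails, we have $p<n$ and $q<n+\alpha$. Moreover,
\[
\gamma:=\frac{n+\alpha-q}{q-1}>0,\qquad\ve_0:=n-p-\gamma(p-1)>0 .
\]
Let $\eta_R$ be a radial cut-off function between $B_R$ and $B_{2R}$. Then $\eta_R\to0$ in $W^{1,\vp}$ as $R\to0$, so the origin has zero capacity.

Fix $\vartheta\in[-1,1]$. Choose $0\le f\in C_c^\infty(B_1\cap\{a>0\})$ with $\int f=1$ and $\int f\operatorname{sgn}x_n=\vartheta$. Let $u_r\ge0$ be the weak solution with datum $f_r=r^{-n}f(\cdot/r)$, and let $P_r$ be its flux.

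Let $b_r$ be the radial function that vanishes at infinity and satisfies
\[
-b_r'(t)=K\big[t^{1-n-\alpha}\min\{1,(t/r)^{n+\alpha}\}\big]^{1/(q-1)} .
\]
Since $\ve_0>0$, the function $t^{n-1}|b_r'|^{p-1}$ is nondecreasing. So $b_r$ is $p$-superharmonic. Since $a$ is $\alpha$-homogeneous,
\[
-\dv(a|\nabla b_r|^{q-2}\nabla b_r)=(n+\alpha)K^{q-1}r^{-n-\alpha}a\,\one_{B_r}\ge f_r
\]
for a large $K$ independent of $r$. By comparison, $u_r\le b_r\le C|x|^{-\gamma}$.

The $u_r$ satisfy \eqref{ff} uniformly, so $\int_{\{|x|>t\}}\vp(x,|\nabla u_r|)\le Ct^{-\gamma}$. On $A_t=B_{2t}\setminus B_t$, use \eqref{g} at height $t^{-\gamma-1}$ for the first bound below and H\"older's inequality for the second:
\begin{equation}\label{ann}
\int_{A_t}|P_r|\le Ct,\qquad\int_{A_t\cap\{a=0\}}|P_r|\le Ct^{-\gamma/p'+n/p}=Ct^{1+\ve_0/p}.
\end{equation}
In particular, the $P_r$ are equi-integrable. By Remark~\ref{R:comp}, along a sequence $u_r\to u$ a.e. and $P_r\to P=\A(x,\nabla u)$ in $L^1$. So $u$ is an approximable solution and a finite flux solution with datum $\delta_0$. It is a weak solution away from the origin.

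To verify \eqref{ren}, subtract $h(+\infty)$ from $h$; constant $h$ is covered by the distributional equation. Then $h(u)P\in L^{\wvp}$, because $u\ge0$. Test with $h(u)\phi(1-\eta_R)$ and let $R\to0$. Thus $u$ is also renormalized.

Finally, let $\chi$ be smooth off the origin, $0$-homogeneous, and equal to $\operatorname{sgn}x_n$ on $\{a>0\}$. Then $|\nabla\chi|\le C|x|^{-1}\one_{\{a=0\}}$, so $\chi\eta_R\in W_0^{1,\vp}(B_1)$ for $R<1/2$. Test the equation for $u_r$, $r<R$, with this function. By \eqref{ann}, in the limit $r\to0$,
\[
\Big|\int\chi P\cdot\nabla\eta_R-\vartheta\Big|\le CR^{\ve_0/p}.
\]
Hence $u$ determines $\vartheta$, and different values of $\vartheta$ give different solutions.
\end{proof}

\section{Main proofs}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{T2}]
Weak solutions with bounded data exist by the Browder--Minty theorem. They are renormalized solutions and obey the comparison principle. Mollifications of $\mu$ are admissible approximating data. So (i) follows from Propositions~\ref{P:ren} and~\ref{P:comp}.

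Under $(\A5)$ and $(\A6)$, Lemma~\ref{L:red} and Proposition~\ref{P:blow} give uniqueness of renormalized solutions. Uniqueness implies the rest of well-posedness. The three notions coincide by (i). Continuity in $\mu$ follows from Proposition~\ref{P:comp}. Order is preserved because mollification preserves it.
\end{proof}

Condition $(\A5)$ holds for all fields in Theorem~\ref{T1} and Corollary~\ref{cor}. Indeed, the profiles $t\mapsto\partial_t\vp(x,\lambda t)/\partial_t\vp(x,\lambda)$ have logarithmic derivative between $c/t$ and $C/t$. So they lie in a compact family of continuous, strictly increasing functions on $[0,1]$ that vanish at $0$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (ii) is Proposition~\ref{P:non}. Assume \eqref{range}, that is, $e:=\alpha-(n-1)\frac{q-p}{p-1}\ge0$. If $g(x,\lambda)\le\Theta r^{1-n}$ and $|x-y|\le2r$, then
\begin{equation}\label{last}
|a(x)-a(y)|\,\lambda^{q-p}\le Cr^e\,\Theta^{(q-p)/(p-1)} .
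\end{equation}
This gives (A1$^*$).

If $a(x_0)>0$, the conclusion of $(\A6)$ holds at $x_0$ with $s=q$. If $a(x_0)=0$, it holds with $s=p$ whenever the right-hand side of \eqref{last} tends to zero. For $\Theta=\sigma(B_r(x_0))$ this is the case unless $e=0$ and $x_0$ is an atom of $\sigma$. Those atoms are covered by Proposition~\ref{P:end}, and $\sigma$-almost all other points by Proposition~\ref{P:blow}.

So $f\le0$ $\sigma$-a.e., and Lemma~\ref{L:red} gives uniqueness. Well-posedness follows as in Theorem~\ref{T2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) If $t\ge1$ and $t^{p(x)-1}\le r^{1-n}$, log-H\"older continuity gives $t^{|p(x)-p(y)|}\le C$ for $|x-y|\le2r$. So (A1$^*$) holds. Since $\A(x,t\xi)=t^{p(x)-1}\A(x,\xi)$, condition $(\A6)$ holds with $s=p(x_0)$.

(b) Condition (A1$^*$) is trivial. Pass to a subsequence with $i(\lambda_j)\to s-1$. Then
\[
\frac{\vp'(\lambda_jt)}{\vp'(\lambda_j)}=\exp\int_1^ti(\lambda_j\tau)\frac{d\tau}\tau\to t^{s-1}
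\]
locally uniformly on $[0,\infty)$. This gives $(\A6)$.
\end{proof}

\end{document}
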